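\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{example}{Example}[section]

\newcommand{\rd}{\mathtt{r}}
\newcommand{\wt}{\mathtt{w}}
\newcommand{\rf}{\mathsf{rf}}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\rank}{\mathrm{rank}}

\title{The Decidability Frontier of Sequential Consistency\\ for Data-Independent Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Sequential consistency} is the classical correctness condition for shared memory. Whether a finite-state implementation satisfies it has been known to be undecidable since 1996, but the proof uses implementations that inspect the data they store. Real memories are \emph{data independent}: they only move data around. For these, decidability has remained open, and the best known lower bound is PSPACE-hardness.

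We settle the question for every number of threads and variables. We first prove that the problem is \emph{undecidable} with two threads and three variables, even for a memory that returns at most one stale value in any run. The same construction refutes the 2003 conjecture of Bingham, Condon and Hu that \emph{decisive} sequential consistency is decidable. We then prove that the problem is \emph{decidable} with two variables and any number of threads. Both proofs build on the chains of overlapping write--read pairs with which Farzan and Mathur proved lower bounds for reads-from equivalence. Three variables force two such chains to move in lockstep, while two variables leave room for only one.
\end{abstract}

\section{Introduction}

A shared memory is \emph{sequentially consistent} (SC) if every execution can be rearranged, without disturbing the order within any thread, so that each read returns the latest value written \cite{Lamport}. Cache protocols and replicated stores provide this guarantee in intricate ways, and one would like to check automatically that they do. Alur, McMillan and Peled \cite{AMP} showed that no algorithm can do this for all finite-state implementations.

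The implementations in their proof base control decisions on the data being stored. Real memories do not; they are \emph{data independent} \cite{Wolper,Qadeer}. For such a memory we may assume that all written values are distinct, so that each read identifies the write it observes. This can change the picture completely. Verifying causal consistency is undecidable in general but decidable under data independence \cite{BEGH}. Verifying release-acquire consistency is PSPACE-complete for \emph{register machines}, a model of data-independent memories with finite control \cite{AAAEG}.

For SC, the known algorithms need further assumptions, for instance that writes take effect in the order in which they are issued \cite{Qadeer,CH}. Bingham, Condon and Hu \cite{BCH} conjectured that SC becomes decidable once two pathologies of the model in \cite{AMP} are excluded. They called the resulting condition \emph{decisive} SC. For decisive SC and for register machines alike, the best known lower bound is PSPACE-hardness \cite{Bingham,AAAEG}. So does data independence make sequential consistency decidable? We show that the answer depends on whether the memory has a third variable.

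Our starting point is an idea of Farzan and Mathur \cite{FM}, who asked whether two events of a single run can be reordered while every read keeps its source. Their linear space lower bound uses a thread whose write--read pairs overlap, in the manner of
\[
\wt(x)\quad \wt(y)\,\rd(x)\quad \wt(z)\,\rd(y)\quad \wt(x)\,\rd(z)\quad \wt(y)\,\rd(x)\quad\cdots
\]
Each read here observes the thread's own previous write, so no other thread may write that variable in between. Since the pairs overlap, some variable is reserved at every moment, and one forced ordering between two threads triggers the next. We call such a pattern a \emph{chain}.

In \cite{FM}, one chain is used to compare two strings of the same length. We give a chain to each of \emph{two} threads and allow only three variables. The threads then behave like two tokens on a triangle, which cannot pass each other. In Section~\ref{sec:und}, a long chain (the \emph{tape}) spells out a purported tiling, and a short chain (the \emph{ruler}) has the length of one row. The ruler can be scheduled at an earlier place along the tape exactly when its two ends land on an error in the tiling. A single stale read demands such an earlier place. The execution therefore violates SC exactly when the tiling is correct.

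With two variables, a chain reserves both of them at each handover, so two chains cannot run side by side. Section~\ref{sec:two} turns this into a structure theorem, using a variant of the \emph{grain graph} of \cite{FM}. Each strongly connected component must be scheduled around a single chain, and that chain is determined by its two ends. What remains is a counting condition, which Parikh's theorem can handle.

Our contributions are the following.
\begin{itemize}
\item SC of register machines is $\Pi^0_1$-complete, and hence undecidable, with two threads and three variables (Theorem~\ref{thm:und}).
\item Decisive SC of finite-state protocols is undecidable with two threads, three variables and two data values. Both this decidability conjecture of \cite{BCH} and the boundedness conjecture behind it are false (Corollary~\ref{cor:dsc}).
\item With two variables and known reads-from, SC of a single execution has a graph characterization that can be checked in polynomial time for any number of threads (Theorem~\ref{thm:spine}).
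\item SC of register machines is decidable with two variables (Theorem~\ref{thm:dec}). Altogether, it is decidable exactly when there is one thread or there are at most two variables (Corollary~\ref{cor:frontier}).
\end{itemize}

\section{Preliminaries}

\subsection{Traces and Register Machines}

Let $\mathcal T$ and $\mathcal X$ be finite nonempty sets of threads and variables. The set of \emph{requests} is $\Sigma=\{\langle t,o(x)\rangle \mid t\in\mathcal T,\ o\in\{\rd,\wt\},\ x\in\mathcal X\}$. A \emph{trace} is a finite sequence of requests, each carrying a value in $\mathbb N$. It is \emph{serial} if each read carries the value of the last preceding write on its variable, or $0$ if there is none. It is \emph{SC} if it has a serial permutation that preserves the order within each thread.

\paragraph{Register machines.}
We use the model of Abdulla et al.\ \cite{AAAEG}. A \emph{register machine} has finitely many states, one of them initial, and finitely many registers, which initially hold $0$. Each transition has one of three forms:
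\begin{itemize}
\item $(\langle t,\wt(x)\rangle,a)$ accepts a write and stores its value, chosen by the environment, in register $a$;
\item $(\langle t,\rd(x)\rangle,a)$ answers a read with the content of register $a$;
\item $a:=b$ silently copies a register.
\end{itemize}
A \emph{run} is a finite path from the initial state. Every choice of values for the writes of a run yields a trace. The machine is \emph{reactive} if every state has a transition for every request.

\begin{problem}[Verifying Sequential Consistency]\label{prob:sc}
Given a register machine, decide whether all its traces are SC.
\end{problem}

Violations are finite and checkable, so the problem is in $\Pi^0_1$.

\subsection{Histories and Witnesses}

The \emph{events} of a run are its reads and writes, together with one \emph{initial write} per variable. The initial writes form an extra thread. For a read $r$, let $\rf(r)$ be the write whose value has reached the register that $r$ uses, possibly through copies. If that register holds an initial $0$, then $\rf(r)$ is the initial write on the variable of $r$. The run is \emph{well-formed} if $r$ and $\rf(r)$ are always on the same variable.

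Let $\prec$ be the least transitive relation that contains the order within each thread, puts $\rf(r)$ before $r$, and puts the initial writes before all other events. It is a strict partial order, since it agrees with the order of the run. The events, $\rf$ and $\prec$ form the \emph{history} of a well-formed run. A \emph{witness} is a linear extension of $\prec$ in which, for every read $r$, the last preceding write on its variable is $\rf(r)$.

The following fact is standard; compare \cite[Theorem 4.1]{Qadeer}.

\begin{proposition}\label{prop:wit}
All traces of a run are SC iff the run is well-formed and has a witness.
\end{proposition}

Indeed, a witness gives a serial permutation for every choice of values. Conversely, if the written values are distinct and nonzero, a serial permutation must give each read $r$ the source $\rf(r)$.

\section{Undecidability with Three Variables}\label{sec:und}

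A \emph{Wang tile} is a unit square with coloured sides. One colour is called blank. A finite nonempty set $\Gamma$ of tiles \emph{tiles a rectangle} if some nonempty rectangle can be filled with translates of its tiles so that adjacent sides agree and all outer sides are blank. Deciding this is $\Sigma^0_1$-complete, by the classical encoding of halting computations as pictures \cite{GR,PV}.

\begin{theorem}[Undecidability]\label{thm:und}
From a tile set $\Gamma$ one can compute a reactive register machine $\mathcal M_\Gamma$ with two threads, three variables and four registers such that:
\begin{enumerate}
\item every run is well-formed, and all of its reads except at most one observe the latest write on their variable;
\item if $\Gamma$ tiles no rectangle, then every run has a witness;
\item if $\Gamma$ tiles a rectangle, then some trace with values in $\{0,1\}$ is not SC.
\end{enumerate}
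Hence Problem~\ref{prob:sc} is $\Pi^0_1$-complete for such machines.
\end{theorem}

We describe the construction here and give the proofs in Appendix~\ref{app:und}.

\subsection{Two Chains in Lockstep}

The variables are $x_0,x_1,x_2$, and for any integer $k$ we write $x_k$ for $x_{k\bmod 3}$. A \emph{walk} is a sequence $h_0,\dots,h_n$ of integers, called \emph{heights}, with $|h_i-h_{i-1}|=1$. Its \emph{chain} is
\[
\wt(x_{h_0})\quad \wt(x_{h_1})\,\rd(x_{h_0})\quad\cdots\quad \wt(x_{h_n})\,\rd(x_{h_{n-1}})\quad \rd(x_{h_n}).
\]
The first write is the \emph{entry}, each displayed pair is a \emph{step}, and the last read is the \emph{exit}. The \emph{partner} of the $i$-th write is the $i$-th read. It is the next access of the chain to the same variable. Shifting a walk by a multiple of $3$ does not change its chain.

\begin{definition}[Instances and Matches]
Let $M$ be a finite set of positive integers, called \emph{marks}, and let $D\ge1$. A \emph{match} is a multiple $m$ of $3$ with $m\in M$ and $m+D\in M$. The triple $(M,D,p)$ is an \emph{instance} if $p\ge6$ is a multiple of $3$, $M\subseteq[1,p-4]\cup\{p+1\}$, and $p+1-D$ is a match. We call this match \emph{planted} and all other matches \emph{proper}.
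\end{definition}

An instance determines the events of two threads.

\paragraph{The tape.}
Thread $t_1$ performs the chain of the walk that climbs from $0$ to $p+4$ and, on first reaching any $k\in M$, steps down to $k-1$ and back up. Its downward steps are thus exactly the steps $k\to k-1$ with $k\in M$. Let $u$ be its unique write at height $p-3$, and let $v$ be its first write at height $p$. Both are writes on $x_0$.

\paragraph{The ruler.}
Thread $t_2$ performs a read $\rin$ of $x_0$, then the chain of the walk
\[
2,\ 1,\ 0,\ 1,\ 2,\ \dots,\ D+2,\ D+1,\ D,
\]
and then a read $\rout$ of $x_0$. This walk begins and ends with two downward steps.

\paragraph{Scheduling the ruler at a match.}
For a match $m$ we define an interleaving $\sigma_m$ of all these events except $\rout$. Shift the ruler's walk by $m-3$. Below, a pair lists the heights of the tape and the ruler, and an arrow is one uninterrupted step of one thread.
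\begin{enumerate}
\item The tape enters, $\rin$ is performed, and the tape proceeds until it first reaches $m$.
\item The ruler enters, and the threads move as follows:
\[
(m,m{-}1)\to(m,m{-}2)\to(m{-}1,m{-}2)\to(m{-}1,m{-}3)\to(m{-}1,m{-}2)\to(m,m{-}2).
\]
\item For $k=m+1,\dots,m+D$, they move $(k{-}1,k{-}3)\to(k{-}1,k{-}2)\to(k,k{-}2)$. If $k\in M$ and $k<m+D$, they continue with $\to(k{-}1,k{-}2)\to(k,k{-}2)$.
\item With $k=m+D$, they move
\[
(k,k{-}2)\to(k,k{-}1)\to(k,k{-}2)\to(k{-}1,k{-}2)\to(k{-}1,k{-}3),
\]
and the ruler exits.
\item The tape completes its chain.
\end{enumerate}
The two heights always differ by $1$ or $2$. So neither thread writes the one variable on which the other has a write awaiting its partner. Consequently:
\begin{quote}
$(\ast)$\quad In $\sigma_m$, every write is the last write on its variable before its partner, and the tape's entry is the last write on $x_0$ before $\rin$.
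\end{quote}

\begin{definition}[Script]
The \emph{script} of an instance is the sequence $\sigma_{p+1-D}\,\rout$, where $\rf(\rout)=u$ and every other read observes the last preceding write on its variable.
\end{definition}

The script runs the ruler at the planted match, and its only stale read is $\rout$. That read obliges the ruler to finish before $v$, which rules out the planted match as its position in a witness.

\begin{lemma}[Lockstep]\label{lem:lock}
Consider the script of an instance.
\begin{enumerate}
\item[(a)] If there is a proper match, the script has a witness in which the last write on each variable is the same as in the script.
\item[(b)] Give the value $1$ to the writes of $t_1$ before $v$, and the value $0$ to all other writes. If the resulting trace is SC, there is a proper match.
\end{enumerate}
\end{lemma}

The idea of (b) is that the difference of the heights can never be divisible by $3$, so it is confined to two adjacent values. The ruler can then take two successive downward steps only if the tape takes one in between.

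\begin{example}
Let $D=7$, $p=15$ and $M=\{3,9,10,16\}$. The match $9$ is planted and the match $3$ is proper, so the script has a witness. If the mark $10$ is removed, only the planted match remains, and the script has a trace that is not SC.
\end{example}

\subsection{From Tilings to Machines}

We view a script as a word over $\Sigma$, extended with two special letters for $u$ and $\rout$.

\begin{lemma}[Encoding]\label{lem:enc}
From $\Gamma$ one can compute a regular language $L_\Gamma$ of scripts such that $\Gamma$ tiles a rectangle iff $L_\Gamma$ contains the script of an instance with no proper match.
\end{lemma}

The marks encode a sequence of rows, and a proper match is an error between two positions that are one row apart. A finite automaton cannot compare the lengths of two rows. It can, however, emit the ruler in lockstep with the last row, and this is the purpose of the planted match.

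The machine $\mathcal M_\Gamma$ is an ordinary memory with one spare register. While the requests follow a word of $L_\Gamma$, it may keep the value of $u$ in the spare register and return it to $\rout$.

\subsection{Decisive Sequential Consistency}

A \emph{finite-state protocol} is a finite automaton that generates a prefix-closed set of traces over a finite set of values. A trace is \emph{decisively} SC (DSC) if it is SC by way of a permutation in which no read takes its value from a write that comes later in the original trace \cite{BCH}. A protocol is DSC if all its traces are.

Bingham, Condon and Hu give an algorithm that decides, for a protocol and a number $k$, whether the protocol is DSC with \emph{view-window bound} $k$. We need nothing else about these bounds. They conjecture that every DSC protocol has such a bound, that it is computable, and hence that DSC is decidable.

\begin{corollary}\label{cor:dsc}
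DSC of finite-state protocols is $\Pi^0_1$-complete with two threads, three variables and two values. Moreover, some DSC protocol has no view-window bound.
\end{corollary}

\section{Decidability with Two Variables}\label{sec:two}

We first characterize the histories over two variables that have a witness, and then check the characterization over all runs of a machine. The proofs are in Appendix~\ref{app:two}.

\subsection{Grain Graphs}

A \emph{grain} is a write together with all the reads that observe it. In the terminology of \cite{FM}, it is a scattered grain that is complete for its variable. The \emph{span} of a grain in a linear extension of $\prec$ is the interval from its first event, which is its write, to its last event. A linear extension is a witness iff distinct grains on the same variable have disjoint spans.

\begin{definition}[Grain Graph]
The \emph{grain graph} of a history has the grains as vertices. It has an edge $A\to B$ if $A\ne B$ and $e\prec f$ for some $e\in A$ and $f\in B$. A \emph{component} is a strongly connected component of this graph. We regard it as a history by restricting $\prec$ and $\rf$ to its events.
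\end{definition}

\begin{lemma}[Condensation]\label{lem:scc}
A history has a witness iff each of its components has one.
\end{lemma}

\subsection{Spines}

Assume that there are at most two variables, and fix a component $C$. All grains and paths below lie in $C$.

A \emph{candidate} is a sequence $S_1,\dots,S_k$ of $k\ge1$ distinct grains in which consecutive grains are on different variables. Relative to a candidate we use the following terms.
\begin{itemize}
\item The other grains are \emph{side grains}. An edge $S_i\to S_{i-1}$ is a \emph{back edge}.
\item The \emph{parity} of $S_i$ is $i\bmod2$. A side grain $B$ has parity $0$ if it is on the variable of $S_1$, and parity $1$ otherwise. Thus $B$ and $S_i$ have equal parity iff they are on different variables.
\item The \emph{cost} of a path is the number of its edges whose ends have different parities.
\item A \emph{bridge} from $S_i$ to $S_j$ is a path $S_i\to B_1\to\dots\to B_m\to S_j$, with $m\ge0$ and side grains $B_1,\dots,B_m$, that is not a single back edge. We allow $i=j$.
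\end{itemize}

\begin{definition}[Spine]
A candidate is a \emph{spine} if
\begin{enumerate}
\item[(S1)] the side grains induce an acyclic subgraph, and
\item[(S2)] every bridge from $S_i$ to $S_j$ has cost at most $j-i$.
\end{enumerate}
\end{definition}

A spine plays the role of a chain. While $S_i$ reserves one variable, side grains may use the other. Each change of parity along a bridge must wait for a handover, and (S2) says that there are enough handovers.

\begin{example}\label{ex:count}
Let $k\ge3$ and $n$ be odd. Thread $t_1$ performs a chain whose writes are on $x,y,x,\dots,x$, giving grains $S_1,\dots,S_k$. Thread $t_2$ reads the write of $S_1$, performs $n$ unread writes on $y,x,y,\dots,y$, and then reads the write of $S_k$. These $n$ writes form a bridge of cost $n-1$ from $S_1$ to $S_k$. The candidate $S_1,\dots,S_k$ is a spine exactly when $n\le k$.
\end{example}

There are exponentially many candidates, but only a few need to be tried. For grains $E$ and $F$, possibly equal, let $\Dom(E,F)$ be the sequence of grains that lie on every path from $F$ to $E$. We list them in the reverse of the order in which a simple path from $F$ to $E$ visits them, so the sequence starts at $E$ and ends at $F$. The order does not depend on the path: for distinct members $A$ and $B$, the grain $A$ is listed first iff every path from $B$ to $E$ visits $A$.

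\begin{lemma}[Necessity]\label{lem:nec}
If $C$ has a witness whose first event is in $E$ and whose last event is in $F$, then $\Dom(E,F)$ is a spine.
\end{lemma}

\begin{lemma}[Sufficiency]\label{lem:suf}
If $C$ has a spine, then it has a witness.
\end{lemma}

For a thread $t$ with events in $C$, let $E_t$ and $F_t$ be the grains containing its first and last events in $C$.

\begin{theorem}[Two-variable characterization]\label{thm:spine}
A history over at most two variables has a witness iff every component has threads $t,t'$ for which $\Dom(E_t,F_{t'})$ is a spine. This can be checked in polynomial time, with the number of threads part of the input.
\end{theorem}

\subsection{Checking All Runs}

\begin{theorem}[Decidability]\label{thm:dec}
Problem~\ref{prob:sc} is decidable for machines with at most two variables and any number of threads. It is also decidable for machines with one thread and any number of variables.
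\end{theorem}

Everything in Theorem~\ref{thm:spine} except (S2) can be expressed in monadic second-order logic (MSO) over the run. Condition (S2) involves counting, as in Example~\ref{ex:count}. However, a violation of SC needs only one expensive bridge for each pair of threads. The number of comparisons is therefore independent of the length of the run.

\begin{corollary}[Decidability frontier]\label{cor:frontier}
For fixed $\mathcal T$ and $\mathcal X$, Problem~\ref{prob:sc} is decidable if $|\mathcal T|=1$ or $|\mathcal X|\le2$, and is $\Pi^0_1$-complete otherwise.
\end{corollary}

\section{Related Work}

The chains and the grain graph used here are adapted from Farzan and Mathur \cite{FM}, and Lemma~\ref{lem:scc} follows their condensation argument. Their subject is the monitoring of one run; they do not consider the verification of memory implementations. Several other ingredients are classical. That tokens on a triangle cannot pass each other is familiar from the study of colliding walks \cite{Winkler}. Looking for an error at a measured distance in an encoded computation goes back to Meyer and Stockmeyer \cite{MS}. Combining MSO with cardinality constraints through Parikh images is the method of Klaedtke and Rue{\ss} \cite{KR}.

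\paragraph{Verifying Sequential Consistency.}
The undecidability result of \cite{AMP} prompted a search for decidable classes. Qadeer \cite{Qadeer} handles data-independent protocols whose logical write order is the temporal one. Condon and Hu \cite{CH} identify another decidable class. Bingham \cite{Bingham} shows that DSC is PSPACE-hard, that its bounded variant is in EXPSPACE, and that full SC stays undecidable for prefix-closed protocols. Theorem~\ref{thm:und} strengthens the last result and that of \cite{AMP} to data-independent protocols in which no read observes a future write.

Sezgin and Gopalakrishnan \cite{SG} bound the size of a smallest violation among the executions of a finite-state implementation in which the writes to each variable carry distinct values. Over a finite set of values such executions have boundedly many writes, so this is a different question. For register machines, Theorem~\ref{thm:und} excludes any computable bound on a smallest violation.

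\paragraph{Weaker Consistency Models.}
Bouajjani et al.\ \cite{BEGH} reduce causal consistency of data-independent implementations to the absence of finitely many bad patterns. The work closest to our setting is that of Abdulla et al.\ \cite{AAAEG}, who decide three variants of release-acquire for register machines and prove PSPACE-hardness for SC. Conrado and Pavlogiannis \cite{CP} show that release-acquire is MSO-definable on reads-from graphs and, under a fine-grained complexity assumption, that SC is not. Their result obstructs one method of proving decidability, but does not imply undecidability.

\paragraph{Testing One Execution.}
Gibbons and Korach \cite{GK} prove that testing SC is NP-complete when reads-from is given, and also for two variables when it is not given. With reads-from given, the problem is polynomial for a fixed number of threads and W[1]-hard in that number \cite{MPV}. Theorem~\ref{thm:spine} shows that the two restrictions from \cite{GK}, taken together, make the problem polynomial.

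\section{Conclusion and Future Work}

Data independence makes sequential consistency decidable for two variables, but not for three. The obstacle is the freedom to choose the logical order of writes. In our construction a single stale read forces that order to be revised arbitrarily far into the past.

Two questions remain about the decidable case. Our procedure passes through MSO, and we have not determined the exact complexity of the problem. The procedure also decides correctness for all data values at once, as Problem~\ref{prob:sc} requires. It does not decide correctness over one fixed finite set of values, where a read may be explained by several writes.

\appendix

\section{Proofs from Section~\ref{sec:und}}\label{app:und}

\subsection{Proof of Lemma~\ref{lem:lock}}

\begin{proof}
By $(\ast)$, in the script each write is observed by its partner, and $\rin$ observes the tape's entry.

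\smallskip\noindent\textbf{Part (a).}
Let $m$ be a proper match, so that $m+D\le p-4$. In $\sigma_m$ the ruler exits before the tape has risen above $m+D$, and hence before $u$. Insert $\rout$ immediately after $u$ and prepend the initial writes. The order within each thread is preserved, $\rout$ observes $u$, and by $(\ast)$ all other reads have the same sources as in the script. So this is a witness. Both in it and in the script, the last three writes are those of the tape at heights $p+2$, $p+3$ and $p+4$, one on each variable.

\smallskip\noindent\textbf{Part (b).}
Fix a serial permutation of the trace that preserves the order within each thread. Both $\rin$ and $\rout$ carry the value $1$, which is written only by $t_1$ and only before $v$. Hence $\rin$ comes after the tape's entry. Also $\rout$ comes before $v$, because $v$ writes $0$ to $x_0$ and no later write carries $1$. So the whole ruler lies between the tape's entry and $v$.

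Consider any moment after the ruler's entry and before its exit. Let $e$ and $f$ be the latest writes of $t_1$ and $t_2$. Their partners $e'$ and $f'$ are still to come. The events $e,e'$ carry $1$, and $f,f'$ carry $0$. Suppose that $e$ and $f$ are on the same variable.
\begin{itemize}
\item If $e$ precedes $f$, some write of $1$ to this variable lies between $f$ and $e'$. It belongs to $t_1$ and lies between $e$ and its partner, which is impossible.
\item If $f$ precedes $e$, some write of $0$ to this variable lies between $e$ and $f'$. It precedes $v$, so it belongs to $t_2$. It lies between $f$ and its partner, which is impossible.
\end{itemize}
So the height of $e$ minus the (unshifted) height of $f$, which we call $\delta$, is never divisible by $3$. Each event changes $\delta$ by at most $1$. Hence there is an integer $c$ with $\delta\in\{3c+1,3c+2\}$ at all these moments.

Suppose that three successive writes of the ruler have heights $j+1,j,j-1$. The second and the third each increase $\delta$. So $\delta=3c+2$ just after the second, and $\delta=3c+1$ just before the third. In between, the ruler stays at height $j$, and the tape must step from $j+3c+2$ down to $j+3c+1$. Hence $j+3c+2\in M$.

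Apply this with $j=1$ and $j=D+1$. For $m=3c+3$ we get $m\in M$ and $m+D\in M$, so $m$ is a match. The tape steps down from $p+1$ only after $v$, so $m+D\ne p+1$. The match is proper.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:enc}}

\begin{proof}
\textbf{Layouts.}
Let $\mathsf{Sep}=\{\#,\rhd,\lhd\}$ be a set of three new letters, called separators. A \emph{layout} is a word
\[
z=z_0\cdots z_n\in(\#\,\Gamma^+)^*\rhd\Gamma^+\lhd
\]
whose \emph{rows}, the maximal factors over $\Gamma$, satisfy the following conditions. Neighbouring tiles in a row agree, both ends of each row are blank, the top of the first row is blank, and the bottom of the last row is blank. The layouts form an effectively regular language.

Let $d$ be the length of the last row plus one, so that $z_{n-d}=\rhd$. Define
\[
\mathsf{Bad}=(\mathsf{Sep}\times\Gamma)\cup(\Gamma\times\mathsf{Sep})\cup\{(\alpha,\beta)\in\Gamma^2\mid \mathrm{bottom}(\alpha)\ne\mathrm{top}(\beta)\}.
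\]
Call $z$ \emph{flawless} if $(z_i,z_{i+d})\notin\mathsf{Bad}$ for all $0\le i\le n-d$.

A tiled rectangle, read row by row, gives a flawless layout. Conversely, in a flawless layout $z_i$ is a separator iff $z_{i+d}$ is. Among the last $d$ positions only $n$ holds a separator, so the separators occupy exactly the positions congruent to $n$ modulo $d$. All rows therefore have length $d-1$, and vertically adjacent tiles agree. Thus $\Gamma$ tiles a rectangle iff some layout is flawless.

\smallskip\noindent\textbf{Instances.}
List $\mathsf{Bad}$ as $(\alpha_1,\beta_1),\dots,(\alpha_{N-1},\beta_{N-1})$ and put $(\alpha_N,\beta_N)=(\rhd,\lhd)$. Note that $N\ge2$. For $i\ge0$ and $1\le j\le N$ let $\pos(i,j)=6(Ni+j)$. These are distinct multiples of $6$. To a layout $z$ we assign
\begin{gather*}
M=\{\pos(i,j)\mid z_i=\alpha_j\}\ \cup\ \{\pos(i,j)+1\mid z_i=\beta_j\},\\
D=6Nd+1,\qquad p=\pos(n,N).
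\end{gather*}
Since $z_n=\lhd$, we have $p+1\in M$ and $p\notin M$, and all other marks are at most $p-5$.

The marks divisible by $3$ are those of the first kind, and $\pos(i,j)+D=\pos(i+d,j)+1$. So the matches are exactly the numbers $\pos(i,j)$ with $i+d\le n$ and $(z_i,z_{i+d})=(\alpha_j,\beta_j)$. For $j=N$ there is exactly one, namely $\pos(n-d,N)=p+1-D$. Hence $(M,D,p)$ is an instance, and it has no proper match iff $z$ is flawless. Let $L_\Gamma$ be the set of scripts of these instances. (A script determines its instance, since it determines both walks.)

\smallskip\noindent\textbf{Regularity.}
Let $m=p+1-D$, and cut $\sigma_m$ into pieces indexed by $k=0,\dots,p+4$. Piece $0$ consists of the tape's entry and $\rin$. For $k\ge1$, piece $k$ starts with the tape's first step to height $k$, except that for $m<k\le m+D$ it starts with the ruler's step just before that one. By the definition of $\sigma_m$, piece $k\ge1$ depends only on $k\bmod3$, on whether $k\in M$, and on how $k$ compares with $m$ and with $m+D$.

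Pieces $0,\dots,5$ are the same for all layouts. Assign to the letter $z_i$ the pieces from $\pos(i,1)$ to $\pos(i,N)+5$, stopping at $p+4$ if $i=n$. The offsets of the marks in this range depend only on $z_i$. The height $m$ has a fixed offset in the range of $\rhd$, and the heights $p-3$ and $m+D$ have fixed offsets in the range of $\lhd$. So the word assigned to $z_i$, including the special letter for $u$, depends only on $z_i$ and on whether $\rhd$ occurred earlier.

A finite transducer therefore maps each layout to its script, appending $\rout$ at the end. The image of a regular language under a finite transducer is effectively regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:und}}

\begin{proof}
Take a deterministic automaton for $L_\Gamma$ and delete all transitions that lie on no accepting path. Every path from the initial state now spells the empty word or a prefix of a script in $L_\Gamma$.

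The machine has registers $a_0,a_1,a_2,b$. Its states are pairs $(q,\mathit{cur})$. Here $q$ is a state of the automaton or a new state $\bot$, and $\mathit{cur}\in\{a_0,b\}$ names the register holding the latest value of $x_0$. Initially $q$ is the automaton's initial state and $\mathit{cur}=a_0$.

A request is served \emph{normally} as follows. A write on $x_i$ is stored in $a_i$, and sets $\mathit{cur}$ to $a_0$ if $i=0$. A read of $x_0$, $x_1$ or $x_2$ returns $\mathit{cur}$, $a_1$ or $a_2$, respectively.

Each transition of the automaton gives a transition of the machine with the same effect on $q$. The letter $u$ is stored in $b$ and sets $\mathit{cur}$ to $b$. The letter $\rout$ returns $b$. All other letters are served normally. In addition, from any state, any request may be served normally while setting $q$ to $\bot$. So the machine is reactive.

The letter $\rout$ occurs only at the end of a script, and $u$ occurs exactly once before it. Hence there are two kinds of runs. A run without $\rout$ has no stale read, and its own order is a witness. Any other run is a complete script from $L_\Gamma$ followed by normally served requests. This proves item~1.

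Suppose that $\Gamma$ tiles no rectangle, and take a run of the second kind. By Lemmas~\ref{lem:enc} and~\ref{lem:lock}(a), its script has a witness with the same last write on each variable. Appending the remaining events in their original order gives a witness for the run. This proves item~2.

If $\Gamma$ tiles a rectangle, then some script in $L_\Gamma$ comes from an instance with no proper match. It is a run of the machine, and Lemma~\ref{lem:lock}(b) gives item~3.

By Proposition~\ref{prop:wit}, all traces of $\mathcal M_\Gamma$ are SC iff $\Gamma$ tiles no rectangle.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:dsc}}

\begin{proof}
Restrict $\mathcal M_\Gamma$ to the values $\{0,1\}$ and make the register contents part of the state. The result is a finite-state protocol.\footnote{For a formulation without initial values, also delete the transitions into $\bot$. Scripts never read an initial value.} If $\Gamma$ tiles a rectangle, the protocol is not SC, and so not DSC. Otherwise every run has a witness. In it each read $r$ takes its value from $\rf(r)$, which precedes $r$ in the run, so the protocol is DSC. This proves $\Pi^0_1$-hardness. Membership holds because DSC of one trace is decidable.

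Suppose that every DSC protocol had a view-window bound. Running the algorithm of \cite{BCH} for $k=1,2,\dots$ would then semi-decide DSC, which contradicts $\Pi^0_1$-hardness.
\end{proof}

\section{Proofs from Section~\ref{sec:two}}\label{app:two}

\subsection{Proof of Lemma~\ref{lem:scc}}

\begin{proof}
A witness restricts to a witness of each component. Conversely, concatenate witnesses of the components in a topological order of the components. The result extends $\prec$, and grains of different components have disjoint spans.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nec}}

\begin{proof}
All spans refer to the given witness. Note that an edge $A\to B$ implies that $A$ starts before $B$ ends.

Let $S_1,\dots,S_k$ be the grains whose spans are maximal under inclusion, ordered by their starts. Their ends increase as well, and $S_1=E$ and $S_k=F$. The spans of $S_i$ and $S_{i+1}$ overlap. Otherwise every grain would either end no later than $S_i$ ends or start after $S_i$ ends. No edge would lead from the second group to the first, contradicting strong connectivity.

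So consecutive grains are on different variables, and $S_1,\dots,S_k$ is a candidate. Since there are at most two variables, $S_i$ and $S_{i+2}$ are on the same variable and have disjoint spans.

The span of a side grain $B$ lies inside that of some $S_i$, which must be on the other variable. This $i$ is unique, since grains on one variable have disjoint spans. Put $\ell(B)=i$, and put $\ell(S_j)=j$ for all $j$. The parity of every grain $A$ is then $\ell(A)\bmod2$.

We claim that every edge $A\to B$ with $\ell(B)<\ell(A)$ is a back edge. Let $i=\ell(A)$, and note that $B$ ends no later than $S_{i-1}$. Three cases must be excluded.
\begin{itemize}
\item $A$ is a side grain. Then it is on the variable of $S_{i-1}$ and starts after $S_{i-1}$ starts. So it starts after $S_{i-1}$ ends.
\item $A=S_i$ and $\ell(B)\le i-2$. Then $B$ ends no later than $S_{i-2}$, and so before $S_i$ starts.
\item $A=S_i$ and $B$ is a side grain with $\ell(B)=i-1$. Then $B$ is on the variable of $S_i$ and ends before $S_i$ ends. So it ends before $S_i$ starts.
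\end{itemize}
In each case $A$ starts after $B$ ends, a contradiction. This proves the claim.

It follows that every path from $S_k$ to $S_1$ uses all the edges $S_i\to S_{i-1}$. Such a path exists, so these edges exist, and they form a path themselves. Hence $\Dom(E,F)=(S_1,\dots,S_k)$.

For (S1), we check that distinct side grains $B,B'$ have disjoint spans. This is clear if they are on the same variable. Otherwise $B'$ is on the variable of $S_{\ell(B)}$, so its span avoids the span of $S_{\ell(B)}$, which contains that of $B$. All edges between side grains therefore go from left to right.

For (S2), a bridge contains no back edge. So $\ell$ never decreases along it, and increases at each change of parity. A bridge from $S_i$ to $S_j$ thus has cost at most $j-i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:suf}}

\begin{proof}
Let $S_1,\dots,S_k$ be a spine.

\smallskip\noindent\textbf{Levels of grains.}
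Put $\ell(S_i)=i$. For a side grain $B$, let $\ell(B)$ be the maximum of $i+\mathrm{cost}(P)$ over all $i$ and all paths $P$ from $S_i$ to $B$ that visit only side grains after $S_i$. Such paths exist by strong connectivity, and there are finitely many by (S1). The parity of $B$ is $\ell(B)\bmod2$. We claim that
\begin{equation}\label{eq:mono}
\ell(A)\le\ell(B)\quad\text{for every edge } A\to B \text{ that is not a back edge.}
\end{equation}
Take a path attaining $\ell(A)$, of length zero if $A$ is on the spine, and extend it by this edge. If $B$ is a side grain, the extended path is one of those defining $\ell(B)$. If $B=S_j$, it is a bridge, and (S2) gives $\ell(A)\le j$. This proves \eqref{eq:mono}.

Every side grain $B$ reaches the spine through side grains, so $1\le\ell(B)\le k$. By parity, $B$ and $S_{\ell(B)}$ are on different variables.

\smallskip\noindent\textbf{Ranks of events.}
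Call an event $e\in S_i$ \emph{early} if $e\prec g$ for some $g\in S_{i-1}$, and \emph{late} if $g\prec e$ for some $g\in S_{i+1}$. No event is both, since an edge $S_{i+1}\to S_{i-1}$ would violate \eqref{eq:mono}. Give the early events of $S_i$ rank $i-\frac12$ and its late events rank $i+\frac12$. The rank of every other event is the level of its grain.

We show that $e\prec f$ implies $\rank(e)\le\rank(f)$. Let $e\in A$ and $f\in B$.
\begin{itemize}
\item If $\ell(A)<\ell(B)$, then $\rank(e)\le\ell(A)+\frac12\le\ell(B)-\frac12\le\rank(f)$.
\item If $\ell(A)>\ell(B)$, then $A=S_i$ and $B=S_{i-1}$ for some $i$, by \eqref{eq:mono}. So $e$ is early, $f$ is late, and their ranks are equal.
\item Let $\ell(A)=\ell(B)=i$. If $e$ is late, then $g\prec e\prec f$ for some $g\in S_{i+1}$, so \eqref{eq:mono} forces $B=S_i$, and $f$ is late. Symmetrically, if $f$ is early, then $A=S_i$ and $e$ is early. In the remaining case $\rank(e)\le i\le\rank(f)$.
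\end{itemize}

\smallskip\noindent\textbf{The witness.}
List the events by increasing rank. Within a half-integer rank, use any linear extension of $\prec$. Within an integer rank $i$, first arrange the side grains of level $i$ one after another in a topological order, which exists by (S1), and order the events of each according to $\prec$. This is a linear extension of $\prec$ on a subset of the events of rank $i$. A linear extension on a subset of a partial order always extends to the whole, so we can insert the remaining events of rank $i$. The complete list extends $\prec$.

It remains to compare distinct grains on the same variable. Two side grains have disjoint spans by construction. The events of $S_i$ have ranks in $[i-\frac12,i+\frac12]$. If $S_i$ and $S_j$ are on the same variable, then $|i-j|\ge2$, and these intervals are disjoint. If a side grain $B$ is on the variable of $S_i$, then its events have the integer rank $\ell(B)\ne i$, which lies outside the interval of $S_i$. So the list is a witness.
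\end{proof}

\subsection{Proof of Theorem~\ref{thm:spine}}

\begin{proof}
The first event of a witness of $C$ is the first event in $C$ of some thread, and its last event is the last event in $C$ of some thread. The characterization thus follows from Lemmas~\ref{lem:scc}, \ref{lem:nec} and~\ref{lem:suf}.

The components and the sequences $\Dom(E_t,F_{t'})$ are computed by polynomially many reachability tests. Condition (S1) is an acyclicity test. When it holds, (S2) is checked by computing longest paths in the acyclic graph of side grains.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:dec} and Corollary~\ref{cor:frontier}}

We use two classical facts. First, the finite words, annotated with sets of positions, that satisfy a given MSO formula form an effectively regular language \cite{Thomas}. Second, the vectors of letter counts of a regular language form an effectively semilinear set \cite{Parikh}. Together with the decidability of Presburger arithmetic, they let us decide whether an MSO formula with free set variables has a model in which the sizes of those sets satisfy given linear inequalities.

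\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Write a run as a word of transitions, preceded by one letter for each initial write. These words form a regular language.

The relation $\rf$ is MSO-definable. Following a value through the registers is reachability in a graph on pairs (position, register), and a set of such pairs is given by one set of positions per register. So we can decide whether some run is not well-formed, and answer ``no'' in that case. By Proposition~\ref{prop:wit}, it remains to decide whether some run has no witness. The order $\prec$ is MSO-definable, being the transitive closure of a definable relation on positions.

With one thread, $\prec$ is total. Having a witness is then an MSO property, and we are done.

Now suppose that there are at most two variables. Represent each grain by the position of its write. The following are all MSO-definable: the edges of the grain graph, being a component $C$, the grains $E_t$ and $F_{t'}$ of $C$, and the members and order of $\Dom(E_t,F_{t'})$. So are the properties that this sequence is a candidate and that it satisfies (S1), and the parity of a grain relative to it.

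When (S1) holds, we can also quantify over bridges. A bridge is determined by its ends $S_i,S_j$ and its set $Z$ of side grains. If $Z$ is empty, we require that $S_i\to S_j$ is an edge but not a back edge. Otherwise we require that reachability among the side grains orders $Z$ linearly, that consecutive members are joined by edges, and that there are edges from $S_i$ to the first member and from the last member to $S_j$.

For each pair of threads $(t,t')$, including the thread of initial writes, introduce set variables $Y_{tt'}$, $I_{tt'}$ and $J_{tt'}$. Let $\varphi$ state that the word is a run and has a component $C$ such that, for every pair $(t,t')$, one of the following holds:
\begin{enumerate}
\item $t$ or $t'$ has no event in $C$, or $\Dom(E_t,F_{t'})$ is not a candidate, or it violates (S1);
\item $\Dom(E_t,F_{t'})=(S_1,\dots,S_k)$ is a candidate satisfying (S1), and there is a bridge from some $S_i$ to some $S_j$ such that $I_{tt'}=\{S_1,\dots,S_i\}$, $J_{tt'}=\{S_1,\dots,S_j\}$, and $Y_{tt'}$ is the set of targets of its parity-changing edges.
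\end{enumerate}
This is an MSO formula. Add the constraints
\[
|Y_{tt'}|+|I_{tt'}|>|J_{tt'}|\qquad\text{for all } t,t'.
\]
In case 1 the three sets are unrestricted, so their constraint can be met. In case 2 the edges of the bridge have distinct targets, so $|Y_{tt'}|$ is its cost, and the constraint says that the cost exceeds $j-i$.

Hence $\varphi$ has a model satisfying the constraints iff some run has a component in which no sequence $\Dom(E_t,F_{t'})$ is a spine. By Theorem~\ref{thm:spine}, this holds iff some run has no witness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frontier}]
The decidable cases are Theorem~\ref{thm:dec}. If $|\mathcal T|\ge2$ and $|\mathcal X|\ge3$, give $\mathcal M_\Gamma$ one more register for each additional variable, and serve all additional requests normally by transitions into $\bot$. The proof of Theorem~\ref{thm:und} applies unchanged.
\end{proof}

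\end{document}
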